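# Sign matrices with acyclic rows: a short proof of the Coron–Lyskov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coron and Lyskov proved that the posets of weighted and weightwise topes of an oriented matroid model the higher complements of pseudohyperplane arrangements and their specialization maps. They also obtained a deletion–contraction homotopy pushout, and deduced that the integral cohomology ring is naturally the higher Orlik–Solomon algebra. We give a short proof of all these statements. It uses one auxiliary model, the poset of sign matrices with acyclic rows and no zero column, in which the necessary contractions can be written down explicitly. The circuit relations come from the class of the diagonal in a product of spheres.

## 1. Introduction

### 1.1 The theorem

Let $M$ be an oriented matroid on a finite, totally ordered set $E$, with covector set $\mathcal L(M)$. Sign vectors are ordered entrywise by $0<+$ and $0<-$. A *tope* is a covector with no zero entry. Fix $n\ge1$ and put $d=n-1$.

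**The posets.** Let $Q=\{+,-\}\times\{1,\dots,n\}$, with $(s,i)<(t,j)$ if and only if $i<j$. Its realization $|Q|$ is the boundary $S^d$ of a cross-polytope, and sign reversal is the antipodal map.

An element of $Q^E$ is a pair $g=(X,w)$ with $X\in\{+,-\}^E$ and $w\colon E\to\{1,\dots,n\}$. Its *$i$-th layer* $G_i$ is the sign vector equal to $X$ on $w^{-1}(i)$ and to $0$ elsewhere. The posets of *weighted topes* and *weightwise topes* are
$$T(M)=\{g\in Q^E: X\text{ is a tope}\},\qquad W(M)=\{g\in Q^E:\text{no layer of }g\text{ lies above a circuit}\}.$$
They are called $\mathsf{Topes}_n(M)$ and $\mathsf{WTopes}_n(M)$ in [CL]. We have $T(M)\subseteq W(M)$, and both are empty if $M$ has a loop.

A *signed weak map* $\phi\colon M\to N$ of loopless oriented matroids is a pair of maps $f\colon E(M)\to E(N)$ and $\epsilon\colon E(M)\to\{+,-\}$ such that the rule $(\phi^*g)(e)=\epsilon(e)\,g(f(e))$ sends $T(N)$ into $T(M)$.

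**The spaces.** Let $\mathcal A=(H_e)_{e\in E}$ be a pseudohyperplane arrangement in $\mathbb R^r$, that is, the cone over a signed pseudosphere arrangement. The sign vectors $\sigma(x)$ of the points $x\in\mathbb R^r$ are the covectors of its oriented matroid. The *higher complement* is
$$U(\mathcal A)=(\mathbb R^r)^n\setminus\bigcup_{e\in E}H_e^{\times n}.$$
Define $\psi_{\mathcal A}\colon U(\mathcal A)\to Q^E$ by letting $\psi_{\mathcal A}(x_1,\dots,x_n)(e)$ be the sign and position of the first nonzero term of $\sigma(x_1)(e),\dots,\sigma(x_n)(e)$.

A *degeneration* is a family $(\mathcal A_t)_{t\in[0,1]}$ of such arrangements that is topologically trivial over $(0,1]$, and whose signs $\sigma_t(x)(e)$ are the signs of continuous functions of $(t,x)$. Let $\iota_t$ be the inclusion of $U(\mathcal A_t)$ in $\mathcal U=\{(t,x):x\in U(\mathcal A_t)\}$. The *specialization morphism* is $\iota_1^{-1}\iota_0$, taken in the homotopy category.

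**The algebra.** For $n\ge2$, let $\Lambda_E=H^*(|Q|^E;\mathbb Z)$. This is the graded-commutative ring on generators $\omega_e$ of degree $d$, subject to $\omega_e^2=0$. For a circuit $C$ with support $e_1<\dots<e_k$, put
$$\partial_C=\sum_{j=1}^k(-1)^{d(j-1)}\,C(e_j)^n\;\omega_{e_1}\cdots\widehat{\omega_{e_j}}\cdots\omega_{e_k}.$$
Let $I(M)$ be the ideal generated by these elements, and let $\mathrm{OS}_n(M)=\Lambda_E/I(M)$. Up to regrading, this is the Orlik–Solomon algebra for even $n$ and Cordovil's algebra [Co] for odd $n$.

**Theorem** (Coron–Lyskov). *Let $M$ be a loopless oriented matroid.*

**(A) Models.** *The inclusion $T(M)\subseteq W(M)$ is a homotopy equivalence. If $\mathcal A$ represents $M$, then $\psi_{\mathcal A}\colon U(\mathcal A)\to T(M)$ is a weak equivalence, where the open sets of $T(M)$ are its lower sets. In particular,*
$$U(\mathcal A)\simeq|T(M)|\simeq|W(M)|.$$

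**(B) Specialization.** *For a degeneration, the identity of $E$ is a weak map $\phi$ from the oriented matroid of $\mathcal A_1$ to that of $\mathcal A_0$. In the homotopy category,*
$$\psi_{\mathcal A_1}\circ\iota_1^{-1}\iota_0=\phi^*\circ\psi_{\mathcal A_0}.$$

**(C) Deletion–contraction.** *For every $e\in E$, the square*
$$\begin{array}{ccc}T(M/e)\times Q&\hookrightarrow&T(M)\\ \downarrow&&\downarrow\\ T(M/e)&\hookrightarrow&T(M\setminus e),\end{array}$$
*whose vertical maps forget the coordinate $e$, is a homotopy pushout. The same holds for $W$.*

**(D) Cohomology.** *For $n\ge2$, the inclusion $T(M)\subseteq Q^E$ induces an isomorphism of graded rings*
$$\mathrm{OS}_n(M)\cong H^*(|T(M)|;\mathbb Z).$$
*It is natural for signed weak maps, which act by $\omega_e\mapsto\epsilon(e)^n\omega_{f(e)}$.*

These are Theorems 4.3 and 4.9, Proposition 4.4, and Theorems 6.1 and 6.4 of [CL]. There, (C) is stated for $T$, with $n\ge2$ and $\{e\}$ a flat, and $Q$ is written as $T(M|_e)$. We do not treat the separate results of [CL], such as those on Deligne groupoids.

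### 1.2 Previous proofs

For $n=2$, finite models of the complement are due to Salvetti [Sa], Gel'fand–Rybnikov [GR] and Björner–Ziegler [BZ]. Deshpande [De] treated pseudohyperplane complements. The cohomology ring for $n=2$ was found by Orlik–Solomon [OS] and extended to oriented matroids in [GR, BZ]. For linear arrangements and general $n$ it is due to de Longueville–Schultz [dLS]. Moseley [Mo] and Dorpalen-Barry–Proudfoot–Wang [DPW] treat the linear case with $n=3$ by equivariant cohomology.

For braid arrangements, $T$ and $W$ are the posets of Berger's complete graph operad [Be] and of its extension by Brun, Fiedorowicz and Vogt. Beuckelmann and Moerdijk [BM] proved (A) in that case. They compare $T$ with $W$ by an induction that chooses a lexicographically minimal cycle and covers each fibre by smaller fibres.

To my knowledge, [CL] contains the only previous proof of the full theorem. It extends the method of [BM] to circuits by a conformal version of strong elimination, and runs the covering induction three times (Theorems 4.9, 4.13 and 6.1). It then proves the circuit relations by a separate induction and uses the deletion–contraction exact sequence of $\mathrm{OS}_n$. Functoriality of $\mathrm{OS}_n$ is checked by a further calculation.

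### 1.3 What is new

The contribution is the proof, which has two new ingredients.

1. We introduce a poset $B(M)$ of sign matrices with acyclic rows. Acyclic sign vectors, unlike covectors, remain acyclic when entries are erased. This gives one explicit contraction for (A) and one cone for (C). They replace the minimal circuits, the conformal elimination lemma and all three covering inductions.
2. The relation $\partial_C=0$ holds because a map $|T(M)|\to(S^d)^k$ misses the diagonal. After that, (D) needs no basis or exact sequence for $\mathrm{OS}_n$, and the functoriality of $\mathrm{OS}_n$ comes out as a consequence.

No result of [CL] is used, and neither is the Folkman–Lawrence representation theorem.

Several ideas are borrowed. Contracting one coordinate at a time comes from [BM] and is also used in [CL]. Recording the signs of all $n$ coordinates follows the stratifications of [BZ]. Acyclic sign vectors form the "polar complex" of the set of topes [IKR]; compare [ERW]. The last induction follows the classical deletion–restriction argument [OT, Chapters 3 and 5].

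## 2. Preliminaries

We allow loops, since they arise under contraction. We write $(Y,s)$ for the extension of a sign vector $Y$ on $E\setminus e$ by the entry $s$ at $e$. We use the following basic facts [BLSWZ, Chapters 3 and 4].

- Covectors are closed under negation and composition $\circ$. They are exactly the sign vectors orthogonal to all circuits.
- *Elimination.* If two covectors have opposite nonzero signs at $e$, then some covector vanishes at $e$ and agrees with them wherever they agree with each other.
- The covectors of $M\setminus e$ are the restrictions of covectors of $M$. Its circuits are the circuits of $M$ that vanish at $e$.
- The covectors of $M/e$ are the $Y$ with $(Y,0)\in\mathcal L(M)$. Each circuit of $M/e$ is the restriction of a circuit of $M$.

Homotopy properties of a finite poset refer to its realization. Realization preserves products, and pointwise comparable monotone maps are homotopic. We also use two standard fibre lemmas.

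- **Quillen** [Qu, Proposition 1.6]. A monotone map $f\colon P'\to P$ is a homotopy equivalence if all lower fibres $f^{-1}(P_{\le p})$ are contractible, or if all upper fibres $f^{-1}(P_{\ge p})$ are contractible.
- **McCord** [Mc, Theorems 2 and 6]. Give $P$ the topology whose open sets are the lower sets. There is a natural weak equivalence $|P|\to P$. A continuous map $f$ from a space to $P$ is a weak equivalence if every $f^{-1}(P_{\le p})$ is weakly contractible.

About the geometry of pseudosphere arrangements we need only that their chambers are open balls [BLSWZ, §5.1]. This fact is also used in [CL].

Call a sign vector $Y$ *acyclic* if there is no circuit $C\le Y$. The next lemma is standard, and we include its proof.

**Lemma 1.**

(a) *A sign vector is acyclic if and only if it lies below a covector.*

(b) *Suppose that $e$ is not a loop and that $Y$ is acyclic in $M\setminus e$. Put $\operatorname{Ext}(Y)=\{s:(Y,s)\text{ is acyclic in }M\}$. If $Y$ is acyclic in $M/e$, then $\operatorname{Ext}(Y)=\{0,+,-\}$. Otherwise $\operatorname{Ext}(Y)=\{0,s\}$ for a single nonzero sign $s$.*

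(c) *If $Y$ is acyclic, then $\mathcal L(M)_{\ge Y}=\{Z\in\mathcal L(M):Z\ge Y\}$ is contractible.*

*Proof.* (a) By orthogonality, no covector lies above a circuit. Conversely, an acyclic $Y$ with support $S$ is orthogonal to every circuit of $M|_S$. So $Y|_S$ is the restriction of a covector of $M$.

(b) By (a), there are covectors $Z\ge(Y,0)$, and one of them vanishes at $e$ exactly when $Y$ is acyclic in $M/e$. In that case, composing it with $\pm V$, where $V$ is a covector with $V(e)\neq0$, produces both signs at $e$. Otherwise, by elimination, all these $Z$ have the same nonzero sign at $e$.

(c) Induct on the number of zeros of $Y$. If there are none, the poset is $\{Y\}$. Otherwise write $Y=(Y',0)$, with the zero at $e$. By Quillen's lemma, it suffices to show that the restriction map
$$\mathcal L(M)_{\ge Y}\longrightarrow\mathcal L(M\setminus e)_{\ge Y'}$$
has a contractible lower fibre over each $X$. If $(X,0)$ is a covector, that fibre is contracted by
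$$Z\ \le\ Z\circ(X,0)=(X,Z(e))\ \ge\ (X,0).$$
If not, elimination shows that $X$ has a unique lift $\tilde X\in\mathcal L(M)$. For $Z$ in the fibre, $Z\circ\tilde X$ is also a lift of $X$, so $Z\le Z\circ\tilde X=\tilde X$. The fibre therefore has a greatest element. ∎

In a loopless oriented matroid, (a) says that the acyclic sign vectors are those lying below topes. So signed weak maps also act on $W$, and the inclusion $T\subseteq W$ is natural.

## 3. Sign matrices, and the proofs of (A) and (B)

Let $\Sigma=\{+,-,0\}^n\setminus\{0\}$ be the poset of nonzero columns. View an element $\mathbf Y\in\Sigma^E$ as an $n\times E$ sign matrix with rows $Y_1,\dots,Y_n$, and define
$$B(M)=\{\mathbf Y\in\Sigma^E:\text{ every row }Y_i\text{ is acyclic}\}.$$
This is a lower set of $\Sigma^E$, and it is empty if $M$ has a loop.

Let $\lambda\colon\Sigma\to Q$ record the sign and position of the first nonzero entry. This map reverses order. Applied to each column, it gives a monotone map
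$$\lambda\colon B(M)^{\mathrm{op}}\to W(M),$$
because the $i$-th layer of $\lambda(\mathbf Y)$ lies below $Y_i$.

**Lemma 2.** *For every $g\in W(M)$, the upper set $B_g=\{\mathbf Y\in B(M):\lambda(\mathbf Y)\le g\}$ is contractible. Hence $\lambda\colon B(M)^{\mathrm{op}}\to W(M)$ is a homotopy equivalence.*

*Proof.* Let $g=(X,w)$ have layers $G_1,\dots,G_n$. A sign matrix with acyclic rows lies in $B_g$ if and only if, for every $e$,
$$Y_{w(e)}(e)=X(e)\qquad\text{or}\qquad Y_i(e)\ne0\ \text{ for some } i<w(e).\tag{$*$}$$
Note that $(*)$ already excludes zero columns.

We replace the rows of $\mathbf Y$ by the layers of $g$, starting with the last row. Let $Y_k\wedge G_k$ keep the entries where $Y_k$ and $G_k$ agree, and be zero elsewhere. Put
$$\begin{aligned}r_k(\mathbf Y)&=(Y_1,\dots,Y_k,\ G_{k+1},\dots,G_n)&&(0\le k\le n),\\ m_k(\mathbf Y)&=(Y_1,\dots,Y_{k-1},\ Y_k\wedge G_k,\ G_{k+1},\dots,G_n)&&(1\le k\le n).\end{aligned}$$
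These maps are monotone and produce acyclic rows. They also preserve $(*)$:

- If $w(e)>k$, row $w(e)$ becomes $G_{w(e)}$, whose entry at $e$ is $X(e)$.
- If $w(e)\le k$, the rows before $w(e)$ are unchanged, and an entry $Y_{w(e)}(e)=X(e)$ is kept.

So they are self-maps of $B_g$, and
$$\mathrm{id}=r_n\ge m_n\le r_{n-1}\ge\dots\ge m_1\le r_0=\text{constant}.$$
Thus $B_g$ is contractible. The last assertion follows from Quillen's lemma. ∎

**Proof of (A).** Let $L\subseteq B(M)$ consist of the matrices whose rows are covectors. For $\mathbf Y\in L$, the sign part of $\lambda(\mathbf Y)$ is the tope $Y_1\circ\dots\circ Y_n$. Hence $\lambda(L)\subseteq T(M)$. Let $P$ be any subposet with $\lambda(L)\subseteq P\subseteq W(M)$, and let $g\in P$.

The upper fibre over $\mathbf Y$ of the inclusion $L\cap B_g\hookrightarrow B_g$ is the product $\prod_i\mathcal L(M)_{\ge Y_i}$. It is contractible by Lemma 1(c). So $L\cap B_g\simeq B_g$ is contractible. But $L\cap B_g$ is the lower fibre over $g$ of $\lambda\colon L^{\mathrm{op}}\to P$, which is therefore a homotopy equivalence. Taking $P=T(M)$ and $P=W(M)$ shows that $T(M)\subseteq W(M)$ is a homotopy equivalence.

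The same argument applies to $\mathcal A$. Define $\boldsymbol\sigma\colon U(\mathcal A)\to B(M)^{\mathrm{op}}$ by
$$\boldsymbol\sigma(x_1,\dots,x_n)=(\sigma(x_1),\dots,\sigma(x_n)).$$
Its image is $L$, and $\psi_{\mathcal A}=\lambda\boldsymbol\sigma$. For $\mathbf Y\in B(M)$ we have
$$\boldsymbol\sigma^{-1}\big(B(M)_{\ge\mathbf Y}\big)=\prod_{i=1}^n\{x\in\mathbb R^r:\sigma(x)\ge Y_i\}.$$
Each factor is nonempty by Lemma 1(a). It is either $\mathbb R^r$ or a chamber of the subarrangement indexed by the support of $Y_i$, so it is open and contractible.

Thus $\boldsymbol\sigma$ and $\psi_{\mathcal A}$ are continuous. By McCord's lemma, $\boldsymbol\sigma$ restricts to a weak equivalence
$$\psi_{\mathcal A}^{-1}(P_{\le g})=\boldsymbol\sigma^{-1}(B_g)\longrightarrow B_g^{\mathrm{op}}.$$
The source is therefore weakly contractible by Lemma 2. By McCord's lemma again, $\psi_{\mathcal A}\colon U(\mathcal A)\to P$ is a weak equivalence. Since $U(\mathcal A)$ is open in Euclidean space, it has the homotopy type of a CW complex, and so $U(\mathcal A)\simeq|P|$. ∎

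*Remark.* The choice $P=\lambda(L)$ is the image of $\psi_{\mathcal A}$, the poset of "proper topes" in [CL]. So the argument also proves the comparisons with that poset [CL, Theorems 4.7 and 4.13].

**Proof of (B).** Having a given nonzero sign at $e$ is an open condition on $(t,x)$. So every tope of $\mathcal A_0$ is a tope of $\mathcal A_t$ for small $t>0$, and hence of $\mathcal A_1$. This gives the weak map $\phi$, and $\phi^*$ is an inclusion.

For the same reason, $\mathcal U$ is open in $[0,1]\times\mathbb R^{rn}$, so it is a smooth manifold with boundary. By the collar theorem, removing its boundary part at $t=0$ does not change its homotopy type. What remains is $(0,1]\times U(\mathcal A_1)$, by triviality. So $\iota_1$ is indeed a homotopy equivalence.

Finally, the same openness shows that $\Psi(t,x)=\psi_{\mathcal A_t}(x)$ is a continuous map from $\mathcal U$ to the weighted topes of $\mathcal A_1$. It satisfies $\Psi\iota_1=\psi_{\mathcal A_1}$ and $\Psi\iota_0=\phi^*\psi_{\mathcal A_0}$, which proves (B). ∎

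## 4. Proof of (C)

Write $B$, $B'$ and $B''$ for $B(M)$, $B(M\setminus e)$ and $B(M/e)$. Lemma 1(a) gives $B\subseteq B'\times\Sigma$ and $B''\subseteq B'$. The columns that extend a matrix $\mathbf Y\in B'$ to an element of $B$ form the poset
$$F(\mathbf Y)=\big(\operatorname{Ext}(Y_1)\times\dots\times\operatorname{Ext}(Y_n)\big)\setminus\{0\}.$$
By Lemma 1(b), there are two cases.

- If $\mathbf Y\in B''$, then $F(\mathbf Y)=\Sigma$.
- Otherwise $\operatorname{Ext}(Y_i)=\{0,s\}$ for some $i$ and some $s\ne0$. Let $v$ be the column whose only nonzero entry is $s$ in row $i$. Then $c\le c\vee v\ge v$ contracts $F(\mathbf Y)$.

We now cone off the fibres of the first kind. Let $\hat\Sigma$ be $\Sigma$ with a greatest element added, and put
$$D=B\cup(B''\times\hat\Sigma)\ \subseteq\ B'\times\hat\Sigma.$$
Both pieces are lower sets, and their intersection is $B''\times\Sigma$. So $|D|$ is the union of the subcomplexes $|B|$ and $|B''\times\hat\Sigma|$ along $|B''\times\Sigma|$. Such a union is a homotopy pushout.

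Consider the projection $p\colon D\to B'$. Since $D$ is a lower set, the monotone map
$$(\mathbf Z,c)\longmapsto(\mathbf Y,c)\le(\mathbf Z,c)$$
deforms the upper fibre $p^{-1}(B'_{\ge\mathbf Y})$ onto $p^{-1}(\mathbf Y)$. The latter is $\hat\Sigma$ in the first case and $F(\mathbf Y)$ in the second, so it is always contractible. By Quillen's lemma, $p$ is a homotopy equivalence. So is the projection $B''\times\hat\Sigma\to B''$. Therefore
$$\begin{array}{ccc}B''\times\Sigma&\hookrightarrow&B\\ \downarrow&&\downarrow\\ B''&\hookrightarrow&B'\end{array}$$
is a homotopy pushout.

The corresponding squares for $T$ and $W$ are well defined by Lemma 1(a) and (b). Since $\lambda$ acts column by column, the maps
$$B^{\mathrm{op}}\xrightarrow{\ \lambda\ }W\hookleftarrow T$$
commute with all the maps in these squares. They are homotopy equivalences at every corner, by Lemma 2 and (A). Here $\lambda\colon\Sigma^{\mathrm{op}}\to Q$ is the case of $M|_e$, and if $M/e$ has a loop then the left-hand corners of all three squares are empty. So the squares for $T$ and $W$ are homotopy pushouts too. ∎

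## 5. Proof of (D)

Write $H^*(P)$ for $H^*(|P|;\mathbb Z)$, and let $\Phi\colon\Lambda_E\to H^*(T(M))$ be the restriction map. We show that $\Phi$ is surjective with kernel $I(M)$.

**The circuit relations hold.** Let $C$ be a circuit with support $e_1<\dots<e_k$, and consider the monotone map
$$\gamma\colon T(M)\to Q^k,\qquad g\mapsto\big(C(e_1)g(e_1),\dots,C(e_k)g(e_k)\big).$$
No tope lies above $C$ or $-C$, so the image of $\gamma$ is disjoint from the diagonal subposet. Disjoint subposets have disjoint realizations. Hence $|\gamma|$ misses the diagonal $\Delta\cong S^d$ in $(S^d)^k$. The Poincaré dual $\delta$ of $\Delta$ vanishes on the complement of $\Delta$, so $\gamma^*\delta=0$.

Let $u_1,\dots,u_k$ be the standard generators of $H^d((S^d)^k)$. Each evaluates to $1$ on $\Delta$. Up to one overall sign, $\delta$ is therefore determined by the equations $u_j\delta=u_1\cdots u_k$ for all $j$. This gives
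$$\delta=\pm\sum_{j=1}^k(-1)^{d(j-1)}\,u_1\cdots\widehat{u_j}\cdots u_k.$$
The antipodal map of $S^d$ has degree $(-1)^n$, so $\gamma^*u_j=C(e_j)^n\,\Phi(\omega_{e_j})$. It follows that $\Phi(\partial_C)=\pm\gamma^*\delta=0$. Thus $I(M)\subseteq\ker\Phi$.

**The induction.** We induct on $|E|$, allowing loops. If $E=\varnothing$, then $T(M)$ is a point and $\Lambda_E=\mathbb Z$. If $M$ has a loop, then $T(M)$ is empty and some $\partial_C$ equals $\pm1$. The claim holds in both cases.

Otherwise let $e$ be the largest element of $E$. Use primes for $M\setminus e$ and double primes for $M/e$, and put $\Lambda'=\Lambda_{E\setminus e}$. Then $\Lambda_E=\Lambda'\oplus\Lambda'\omega_e$, and by the Künneth formula,
$$H^*(T''\times Q)=H^*(T'')\oplus H^*(T'')\,\omega_e.$$
Cancelling the summand $H^*(T'')$ in the Mayer–Vietoris sequence of (C) gives an exact sequence
$$\cdots\to H^q(T')\xrightarrow{\ \pi^*\ }H^q(T)\xrightarrow{\ \rho\ }H^{q-d}(T'')\to H^{q+1}(T')\to\cdots.$$
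Here $\pi$ forgets $e$, and $\rho$ restricts a class to $T''\times Q$ and takes the coefficient of $\omega_e$. For $a,b\in\Lambda'$ we therefore have
$$\Phi(a)=\pi^*\Phi'(a),\qquad \rho\,\Phi(a+b\,\omega_e)=\Phi''(b).\tag{1}$$

*Surjectivity.* By induction, $\Phi'$ and $\Phi''$ are surjective. By (1), $\rho\Phi$ is surjective, and the image of $\Phi$ contains $\operatorname{im}\pi^*=\ker\rho$. Hence $\Phi$ is surjective. Since $\rho$ is surjective in every degree, $\pi^*$ is injective.

*The kernel.* Each circuit $\bar C$ of $M/e$ is the restriction of a circuit $C$ of $M$. If $C(e)=0$, then $\partial_{\bar C}=\partial_C$. If not, then $e=e_k$ and
$$\partial_C=\partial_{\bar C}\,\omega_e\pm\omega_{e_1}\cdots\omega_{e_{k-1}}.$$
In both cases $\partial_{\bar C}\,\omega_e\in I(M)+\Lambda'$. Multiplying on the left by elements of $\Lambda'$ gives
$$I(M/e)\,\omega_e\subseteq I(M)+\Lambda'.\tag{2}$$

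Now suppose that $\Phi(a+b\,\omega_e)=0$. By (1) and induction, $b\in I(M/e)$. By (2), $a+b\,\omega_e$ is congruent modulo $I(M)$ to some $a'\in\Lambda'$. Then $\pi^*\Phi'(a')=\Phi(a')=0$. Since $\pi^*$ is injective, induction gives $a'\in I(M\setminus e)\subseteq I(M)$. Hence $\ker\Phi=I(M)$.

**Naturality.** For a signed weak map $\phi\colon M\to N$, the map $\phi^*\colon T(N)\to T(M)$ is the restriction of the map $Q^{E(N)}\to Q^{E(M)}$ given by the same formula. On the cohomology of these products of spheres, that map sends $\omega_e$ to $\epsilon(e)^n\omega_{f(e)}$. This substitution therefore carries the kernel $I(M)$ into the kernel $I(N)$, and the isomorphisms commute with it. They are also compatible with direct sums, because $T(M\oplus N)=T(M)\times T(N)$ inside $Q^{E(M)}\times Q^{E(N)}$. ∎

Combining (A) and (D) gives $H^*(U(\mathcal A);\mathbb Z)\cong\mathrm{OS}_n(M)$ for every pseudohyperplane arrangement $\mathcal A$ representing $M$ and every $n\ge2$.
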